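\documentclass[aps,prd,nofootinbib,onecolumn,11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Recognizing the Kerr spacetime from its curvature invariants:
Converse theorems for the local mass, spin, and ``Kerrness''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all vacuum spacetimes whose curvature invariants take the Kerr values. We use five of the invariants of Abdelqader and Lake together with the cubic Weyl invariant, and assume no symmetry, slicing, or Petrov type. For $0<|a|\neq m$ there are exactly two local solutions: Kerr, and one twin metric that no scalar polynomial invariant of any order can tell from it. A single point inside the horizon excludes the twin. This gives a complete ``Kerrness'' invariant, whereas the original one equals 1 on every algebraically special vacuum with nonzero Weyl invariant. The twin also shows that any invariant detecting all Killing horizons must vanish on the Kerr axis. Finally, we prove that two of the original syzygies characterize Kerr among stationary asymptotically flat fields of positive mass.
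\end{abstract}
\maketitle

\section{Introduction}

In this paper we ask when curvature invariants prove that a spacetime is Kerr. Abdelqader and Lake \cite{AL} showed that five scalar invariants locate the horizon of a Kerr black hole and give its mass and spin at any point. They also proposed a measure of ``Kerrness'' based on a syzygy of the Kerr invariants. Horizon detection was later extended to general stationary spacetimes \cite{PS} and to Cartan invariants \cite{Brooks,Layden}. The formulas of \cite{AL} presuppose that the metric is Kerr. An application to an unknown spacetime needs the converse, which we prove here.

The existing characterizations of Kerr use more than scalar invariants. Those of \cite{Mars,GS} require a Killing vector, and those of \cite{BV,GP} require a slicing. The closest result is due to Ferrando and S\'aez \cite{FS}, who also give invariant formulas for the mass and spin. They impose Petrov type D and a further differential condition as tensor equations. The general theory of scalar invariants \cite{CHP} uses all orders of differentiation and rules out continuous deformations outside the Kundt class. It leaves room for discrete ambiguities from Wick rotation \cite{HC}. To our knowledge, the vacuum spacetimes that share the invariants of Kerr have not been classified before.

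In Sec.~\ref{invars} we list the invariants and show that the Kerrness of \cite{AL} cannot distinguish Kerr from radiating spacetimes.

In Sec.~\ref{local} we state the main result, Theorem~\ref{main}. A finite set of scalars, of third order in the metric, determines the spacetime up to a twofold ambiguity that cannot be removed. Type D and the Killing vectors are conclusions of the theorem. In Sec.~\ref{horizon} we give the consequences for horizon detection.

In Sec.~\ref{global} we treat stationary isolated systems, for which the invariants of \cite{AL} suffice on their own. Section~\ref{discussion} lists what remains open. All proofs are in the Appendix.

\section{The curvature invariants and their syzygies}\label{invars}

Spacetimes are smooth, oriented, and Ricci flat, with signature $(-+++)$ and the Newman-Penrose conventions of \cite{ES}. The seven invariants of \cite{AL} can be grouped as
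\begin{align}
\W_1&=I_1+iI_2=C\cdot C+i\,C^*\!\cdot C, &
\W_2&=I_3+iI_4=\nabla C\cdot\nabla C+i\,\nabla C\cdot\nabla C^*,\nonumber\\
\W_3&=I_5-I_6+2iI_7=\nabla\W_1\cdot\nabla\W_1, &
\W_4&=I_5+I_6=\nabla\W_1\cdot\nabla\overline{\W}_1,
\end{align}
where $C$ is the Weyl tensor and a dot denotes complete contraction. We assume $\W_1\neq0$ throughout. In terms of the Weyl scalars, $\W_1=16(\Psi_0\Psi_4-4\Psi_1\Psi_3+3\Psi_2^2)$. We also need the usual cubic invariant $J=\det(\Psi_{i+j})_{i,j=0,1,2}$.

For Kerr, put $y=a\cos\theta$ and
\begin{equation}
w=r+iy,\qquad \Sigma=r^2+y^2,\qquad \Delta=r^2-2mr+a^2,\qquad Y=a^2-y^2 .
\end{equation}
Then $\Psi_2=-m/w^3$, and the invariants $\W_1$, $J$, $\W_3$, $\W_4$ are summarized by
\begin{equation}\label{values}
\W_1=\frac{48m^2}{w^6},\quad J=\frac{m^3}{w^9},\quad
\nabla r\cdot\nabla r=\frac{\Delta}{\Sigma},\quad
\nabla y\cdot\nabla y=\frac{Y}{\Sigma},\quad
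\nabla r\cdot\nabla y=0 .
\end{equation}
The three real syzygies found in \cite{AL}, two of them due to Page, are
\begin{equation}\label{syz}
X\equiv \W_2-\frac{5}{12}\frac{\W_3}{\W_1}=0,\qquad \Im\big(\W_1^4\,\overline{\W}_2^{\,3}\big)=0 .
\end{equation}
The Kerrness defined there is $K=e^{-s\chi^2}$, with $s>0$ and
\begin{equation}\label{chi}
\chi=\frac{12}{5}\,\frac{\Re(\W_1X)}{|\W_1|^{5/2}} .
\end{equation}

\begin{proposition}\label{kato}
In every vacuum spacetime of Petrov type II or D we have $X=0$, and hence $K=1$.
\end{proposition}

Robinson-Trautman spacetimes have real $\W_1$, so they satisfy all three syzygies, although they radiate. The equation $X=0$ is the Lorentzian form of equality in the refined Kato inequality for the self-dual Weyl tensor \cite{GL}, and our proof uses the same projection. Related type II and D syzygies appear in \cite{CHP}. We use Proposition~\ref{kato} as a tool below.

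\section{Local approach for recognizing the Kerr spacetime}\label{local}

Let $z$ be one of the six roots of $z^6=48/\W_1$. We define
\begin{equation}\label{Ealpha}
N=\frac{z^2\W_3}{36\W_1^2},\qquad
E=N+2\Re\frac1z,\qquad
\alpha=\frac{|z|^2}{2}\left(\frac{|z|^2\W_4}{36|\W_1|^2}-\Re N\right)+(\Im z)^2\Re E .
\end{equation}
Note that $N=\nabla z\cdot\nabla z$, and that the first term of $\alpha$ is $|z|^2\,\nabla\Im z\cdot\nabla\Im z$. In Kerr the root $z=w/m^{1/3}$ gives $E=m^{-2/3}$ and $\alpha=a^2m^{-4/3}$. Thus $E$ and $\alpha$ are a form of the local mass and spin measurements of \cite{AL}. For $m>0$ we introduce the dimensionless invariant
\begin{equation}\label{defect}
\D_{m,a}=\min_z\left\{\,|z^9J-1|^2+|m^{2/3}E-1|^2+\Big(m^{-2/3}\alpha-\frac{a^2}{m^2}\Big)^2\right\}.
\end{equation}
It vanishes at a point exactly when Eq.~(\ref{values}) holds there for some root $w=m^{1/3}z$. Hence $\D_{m,a}\equiv0$ says that the Weyl tensor passes the scalar test for algebraic speciality, and that the measured mass and spin are constant. The two constants can be read off at one point.

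Two metrics have this property:
\begin{equation}\label{gpm}
g_\pm=\Sigma\left(\frac{dr^2}{\Delta}+\frac{dy^2}{Y}\right)
\mp\frac{\Delta\,(dt+y^2d\psi)^2-Y\,(dt-r^2d\psi)^2}{\Sigma}.
\end{equation}
The metric $g_+$, with $Y>0$, is Kerr in Carter's coordinates. We call $g_-$, with $\Delta>0$, its twin. The substitution $(t,\psi)\to(it,i\psi)$ takes $g_+$ to $g_-$ and only changes the sign of the volume form. Therefore $g_-$ is a vacuum metric and, with a suitable orientation, all its scalar polynomial invariants are the same functions of $r$ and $y$ as those of Kerr.

The twin is a known solution, namely the member of Carter's family \cite{Carter} with radial coordinate $y$, zero mass, and NUT parameter $m$. Ferrando and S\'aez \cite{FS} meet this massless case and exclude it by an inequality involving a timelike vector. The new statement is that nothing else can occur.

\begin{theorem}\label{main}
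Let $m>0$ and $0<|a|\neq m$. A connected vacuum spacetime with $\W_1\neq0$ satisfies $\D_{m,a}\equiv0$ if and only if one of the following mutually exclusive alternatives holds.

(i) Every point has a neighborhood isometric to an open subset of the maximal analytic Kerr spacetime with parameters $(m,a)$.

(ii) Every point of a dense open set has a neighborhood isometric to an open subset of the twin $g_-$.

In case (ii), $\Delta\ge0$ everywhere. Hence a spacetime with $\D_{m,a}\equiv0$ and $\Delta<0$ at one point is locally Kerr everywhere.
\end{theorem}

Alternative (i) includes points on the horizons, the bifurcation spheres, and the axis. The function $e^{-s\D_{m,a}}$ is thus a complete Kerrness invariant: it is identically 1 only for Kerr and its twin.

The theorem is sharp in three respects. First, no list of scalar polynomial invariants can remove alternative (ii). Second, third derivatives of the metric are needed, since the values of $(\W_1,J)$ on any Robinson-Trautman spacetime all occur in the equatorial plane of Kerr. Third, the spin term in Eq.~(\ref{defect}) cannot be dropped. In the Appendix we exhibit an infinite-dimensional family of vacuum metrics on which the other two terms vanish.

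\subsection{Special case 1: Extremal spin ($|a|=m$)}

The near-horizon geometry of extremal Kerr \cite{BH} is a smooth limit of Kerr, so it satisfies Eq.~(\ref{values}) with $r\equiv m$. It has $dI_1\wedge dI_2\equiv0$ and is neither $g_+$ nor $g_-$. The theorem therefore fails for $|a|=m$. Steps 2 and 3 of the proof still show that the metric is locally $g_+$ or $g_-$ on a dense open subset of $\{\Delta Y\neq0\}$.

\subsection{Special case 2: Zero spin ($a=0$)}

Here Eq.~(\ref{gpm}) degenerates. The known counterpart of the twin is the B-metric, a Wick rotation of the Schwarzschild exterior \cite{FS98,HC}. Suppose that Eq.~(\ref{values}) holds with $y\equiv0$ and $0<r<2m$. Then $\nabla r$ is timelike, so the repeated null direction diverges, and Step 3 of the proof gives the Schwarzschild metric.

\section{Locating the horizon}\label{horizon}

The detector $Q_2\propto I_5I_6-I_7^2$ of \cite{AL} is proportional to $\Delta Y$. It vanishes on the rotation axis as well as on the horizons, and so does its generalization in \cite{PS}. The twin shows that this is unavoidable for a general purpose detector.

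\begin{proposition}\label{axis}
If a function of the scalar polynomial curvature invariants vanishes on every Killing horizon of every vacuum spacetime, then it vanishes on the axis of every Kerr exterior with $a\neq0$.
\end{proposition}

The reason is that the Kerr axis $y=\pm a$ is a Killing horizon of $g_-$. A detector designed for Kerr alone can do better. Equation~(\ref{values}) gives
\[
\W_4=\frac{36|\W_1|^2(\Delta+Y)}{\Sigma^2},\qquad |\W_3|=\frac{36|\W_1|^2|\Delta-Y|}{\Sigma^2},\qquad \frac{\W_3^3}{\W_1^7}=\frac{972}{m^2}\,\frac{(\Delta-Y)^3}{\Sigma^3},
\]
and therefore
\begin{equation}\label{H}
\mathcal{H}\equiv\frac{\W_4+\operatorname{sgn}(\W_3^3/\W_1^7)\,|\W_3|}{72\,|\W_1|^2}=\frac{\Delta}{\Sigma^2}.
\end{equation}
Like the Cartan invariant of \cite{Brooks}, $\mathcal{H}$ vanishes on the Kerr horizons and nowhere else, also when $a=0$. It requires no frame and no choice of root. The last condition in Theorem~\ref{main} is simply $\mathcal{H}<0$ at one point.

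\section{Global approach for stationary isolated systems}\label{global}

For a stationary isolated system we can discard $J$. Let $R$ be the asymptotic radius, and let $\langle\,\cdot\,\rangle$ be the average over a coordinate sphere. In this section $z$ is the root that is asymptotically real and positive.

\begin{theorem}\label{stat}
For a stationary, asymptotically flat vacuum field of mass $M>0$, the following are equivalent near infinity.

(i) The metric is a Kerr metric, with any value of $a$.

(ii) $K=1$ and $\Im(\W_1^4\,\overline{\W}_2^{\,3})=0$.

(iii) The complex function $E$ is constant.
\end{theorem}

No axial symmetry is assumed. The theorem follows from two explicit formulas. Suppose the field is not Kerr, and compare it with the Kerr metric of the same mass and angular momentum. Let $\ell\ge2$ be the lowest order at which the multipole moments differ. The difference is a complex spherical harmonic $S\neq0$ of degree $\ell$, normalized in Eq.~(\ref{mult}). Its real and imaginary parts are the excess mass and current moments. We find
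\begin{align}
E&=M^{-2/3}\Big[1+\tfrac13(\ell-1)(\ell+1)(\ell+2)\,S\,R^{-\ell}+o(R^{-\ell})\Big],\label{Easym}\\
\langle\chi\rangle&=\frac{c_\ell}{20\sqrt3\,M}\,\Re\langle S^2\rangle\,R^{1-2\ell}+o(R^{1-2\ell}),\label{chiasym}
\end{align}
where $c_\ell=(\ell-1)\ell(\ell+1)(\ell+2)(2\ell+1)(3\ell+4)$.

The local mass $E^{-3/2}$ thus tends to $M$, as anticipated in \cite{AL}, and its error measures the first non-Kerr multipole. If $S$ is real or purely imaginary, then $K=1$ alone forces Kerr. This covers all static fields, and all axisymmetric fields with an equatorial reflection symmetry.

\section{Discussion and conclusion}\label{discussion}

The invariants used in \cite{AL} to measure a Kerr black hole, together with $J$, also certify that the spacetime is one. For $0<|a|\neq m$ the only ambiguity is the twin, which cannot reach the region between the horizons. For stationary isolated systems, two of the original syzygies are enough.

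Our statements are exact, and we have not estimated the distance from Kerr when $\D_{m,a}$ is merely small. We also do not know whether $J$ can be removed from Theorem~\ref{main}, or whether $K=1$ alone suffices in Theorem~\ref{stat} without further symmetry.

\appendix*
\section{DERIVATIONS}

\subsection{Proof of Proposition~\ref{kato}, and a wave equation}

Let $\Psi_{ABCD}$ be the Weyl spinor, so that $\W_1=8\Psi\cdot\Psi$ and $\W_2=8\nabla\Psi\cdot\nabla\Psi$. By the Bianchi identity, the spinor
\begin{equation}\label{Pi}
\Pi_{ABCDEE'}=\nabla_{EE'}\Psi_{ABCD}-\tfrac56\,\Psi_{(ABCD}\nabla_{E)E'}\ln\W_1
\end{equation}
is symmetric in its unprimed indices. Since $\Psi_{ACDE}\Psi^{BCDE}=\frac12\delta_A^B\,\Psi\cdot\Psi$, every covector $v$ satisfies
\[
\Psi^{ABCD}\Psi_{(ABCD}v_{E)E'}=\tfrac35(\Psi\cdot\Psi)\,v_{EE'} .
\]
It follows that
\begin{equation}\label{orth}
\Psi^{ABCD}\Pi_{ABCDEE'}=0,\qquad 8\,\Pi\cdot\Pi=8\,\Pi\cdot\nabla\Psi=X .
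\end{equation}

Now let the type be II or D. On a dense open set there is a smooth dyad $(o,\iota)$ with $\Psi_0=\Psi_1=0$ and $\Psi_2\neq0$. Let $\Pi_j$ be the primed spinor obtained by contracting $\Pi$ with $j$ factors $\iota$ and $5-j$ factors $o$. Differentiating $\Psi_0=0$ and using $\Psi_{ABCD}o^Bo^Co^D=0$, we get $o^Ao^Bo^Co^D\nabla_{EE'}\Psi_{ABCD}=0$. Hence $\Pi_0=\Pi_1=0$.

The two dyad components of the first equation in (\ref{orth}) then give $\Psi_2\Pi_2=0$ and $\Psi_2\Pi_3=0$ in turn. The contraction $\Pi\cdot\Pi$ pairs $\Pi_j$ with $\Pi_{5-j}$, so it vanishes. By continuity $X=0$ everywhere, which proves the proposition. In type D the argument applies to both principal spinors, and gives $\Pi=0$.

Penrose's vacuum wave equation states that $\Box\Psi_{ABCD}$ is a fixed multiple of $\Psi_{(AB}{}^{EF}\Psi_{CD)EF}$. Thus $\Box\W_1-2\W_2$ is a fixed multiple of $J$. In Schwarzschild, $\W_1=48m^2/r^6$ and $\W_2=720m^2(r-2m)/r^9$, which fixes the constant:
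\[
\Box\W_1=2\W_2-576J .
\]
If $\W_1=48m^2/w^6$ and $J=m^3/w^9$, the type is II or D, so $X=0$. The last equation then becomes
\begin{equation}\label{wave}
\Box w=\frac{2\,\nabla w\cdot\nabla w}{w}+\frac{2m}{w^2}.
\end{equation}

\subsection{Proof of Theorem~\ref{main}}

Both metrics (\ref{gpm}) satisfy Eq.~(\ref{values}), so either alternative implies $\D_{m,a}\equiv0$ by continuity.

Conversely, assume $\D_{m,a}\equiv0$ and work in a coordinate ball $O$. The Weyl tensor is of type II or D. At each point, Eq.~(\ref{values}) holds for one of the three smooth roots $w_j$ of $w^3=m\W_1/(48J)$. The three corresponding sets are closed and cover $O$, so their interiors have dense union. Steps 1--3 take place in one of these interiors. We further restrict to the dense open part where the Petrov type is locally constant. There we have a smooth repeated principal null vector $k$, which is geodesic and shear free, and $\Psi_2=-m/w^3$.

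\emph{Step 1: $\Delta Y\neq0$ on a dense open set.}
Equation~(\ref{values}) gives
\begin{equation}\label{eik}
\nabla w\cdot\nabla w=1-\frac{m}{w}-\frac{m}{\bar w}.
\end{equation}
Substituting this into Eq.~(\ref{wave}), we obtain
\begin{equation}\label{boxry}
\Box r=\Delta'(r)/\Sigma,\qquad \Box y=Y'(y)/\Sigma .
\end{equation}
Suppose $\Delta Y$ vanishes on an open set. On a smaller open set, either $r$ is a constant root of $\Delta$ or $y$ is a constant root of $Y$. By Eq.~(\ref{boxry}) that root is double, so $|a|=m$ or $a=0$. Both are excluded. From now on we take $\Delta Y\neq0$.

\emph{Step 2: The divergence $\rho$ of $k$ vanishes on no open set.}
Suppose that it does vanish on an open set. Then $k$ is normal to a family of nonexpanding null hypersurfaces. Let $\mathcal{C}$ be a spacelike cross section of one of them. Choose a null tetrad $(k,n,e,\bar e)$ with $e$ tangent to $\mathcal{C}$. The Bianchi identities $k(\Psi_2)=3\rho\Psi_2$ and $e(\Psi_2)=3\tau\Psi_2$ give
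\[
k(w)=0,\qquad e(w)=-\tau w .
\]
Both $\nabla r$ and $\nabla y$ are therefore orthogonal to $k$, so their scalar products can be computed within $\mathcal{C}$. It follows that $\Delta>0$, $Y>0$, and that the metric of $\mathcal{C}$ is $\Sigma(dr^2/\Delta+dy^2/Y)$. Hence
\begin{equation}\label{onC}
\nabla^2_{\mathcal{C}}\,w=\frac{\Delta'+iY'}{2\Sigma},\qquad
2|e(w)|^2=\frac{(\sqrt\Delta\pm\sqrt Y)^2}{\Sigma}.
\end{equation}

We now compute $\Box w=2(e^a\bar e^b-k^an^b)\nabla_a\nabla_bw$. The mean curvature vector of $\mathcal{C}$ is parallel to $k$ and so annihilates $w$. The first term is therefore $\nabla^2_{\mathcal{C}}w$. For the second term, use $k(w)=0$ and $\nabla_nk=-\tau\bar e-\bar\tau e$ modulo $k$. The result is
\begin{equation}
\Box w=\nabla^2_{\mathcal{C}}w-2\tau\,\bar e(w)-2\bar\tau\,e(w)
=\nabla^2_{\mathcal{C}}w+\frac{\nabla w\cdot\nabla w}{w}+\frac{2|e(w)|^2}{\bar w}.
\end{equation}
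By Eqs.~(\ref{eik})--(\ref{onC}), every term but the last is a rational function of $(r,y)$. So $\sqrt{\Delta(r)Y(y)}$ is rational on an open subset of the plane. This is impossible, because $Y$ has simple roots.

\emph{Step 3: Where $\rho\neq0$, the metric is $g_+$ or $g_-$.}
We use the standard form of a diverging algebraically special vacuum metric (\cite{ES}, Chap.~29, with renamed variables):
\begin{gather}
g=(v^2+\eta^2)\,h-2\vartheta\,(dv+Z\,d\zeta+\bar Z\,d\bar\zeta+H\vartheta),\qquad
h=\frac{2\,d\zeta\,d\bar\zeta}{P^2},\qquad
\vartheta=du+L\,d\zeta+\bar L\,d\bar\zeta,\nonumber\\
\partial=\partial_\zeta-L\partial_u,\qquad
2i\eta=P^2(\bar\partial L-\partial\bar L),\qquad
Z=-(v+i\eta)L_u+i\partial\eta,\label{standard}\\
H=\frac{\kappa}{2}-v(\ln P)_u-\Re\frac{\mu}{v+i\eta},\qquad
\Psi_2=-\frac{\mu}{(v+i\eta)^3}.\nonumber
\end{gather}
The real functions $P,\eta,\kappa$ and the complex functions $L,\mu$ do not depend on $v$. We quote three more facts from the same source.

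(a) One of the field equations is $\partial\mu=3\mu L_u$.

(b) The change $u\to F(u,\zeta,\bar\zeta)$, $v\to v/F_u$ preserves this form and multiplies $\mu$ by $F_u^{-3}$.

(c) If $P,L,\mu$ do not depend on $u$, then $\kappa$ is the Gaussian curvature of $h$, and the field equations reduce to
\begin{equation}\label{reduced}
\mu=\text{const},\qquad \nabla_h^2\kappa=0,\qquad \tfrac12\nabla_h^2\eta+\kappa\eta=\Im\mu .
\end{equation}

Our hypotheses are unchanged by $y\to-y$, so we may assume that the orientations agree. Use (b) to set $|\mu|=m$. Then
\[
w=q\,(v+i\eta),\qquad q^3=m/\mu,\qquad |q|=1 .
\]
Fact (a) reads $\partial q=-qL_u$, and this implies $(\partial-Z\partial_v)w=0$. The inverse metric is
\[
g^{-1}=\frac{2P^2}{v^2+\eta^2}(\partial-Z\partial_v)(\bar\partial-\bar Z\partial_v)-2\,\partial_v(\partial_u-H\partial_v),
\]
so $\nabla w\cdot\nabla w=-2w_v(w_u-Hw_v)$. Written out, this is
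\begin{equation}\label{key}
\nabla w\cdot\nabla w+\frac mw+\frac m{\bar w}
=(1-q^4)\frac{m}{\bar w}+q^2\kappa-2iq\,(q\eta)_u-2v\,q^2\,[\ln(Pq)]_u .
\end{equation}
By Eq.~(\ref{eik}) the left side equals 1. The functions $1/(v-i\eta)$, $1$, and $v$ of $v$ are linearly independent. Hence $q^4=1$, so $q$ is constant, and then
\[
P_u=0,\qquad \eta_u=0,\qquad \kappa=q^2 .
\]
Fact (a) now gives $L_u=0$, so (c) applies. Reversing $u$ and $v$ if necessary, we have $q=1$ or $q=i$.

Since $\eta$ depends only on $\zeta$ and $\bar\zeta$, we have $f\equiv|d\eta|_h^2=\Sigma\,\nabla\eta\cdot\nabla\eta$. Equation~(\ref{values}) determines $f$ in each case:
\begin{align*}
q=1:&\quad (r,y)=(v,\eta), & \kappa&=1, & \mu&=m, & f&=a^2-\eta^2;\\
q=i:&\quad (r,y)=(-\eta,v), & \kappa&=-1, & \mu&=im, & f&=\eta^2+2m\eta+a^2 .
\end{align*}
Here $f\neq0$ by Step 1, so $f>0$. In both cases the last equation in (\ref{reduced}) says $\nabla_h^2\eta=f'(\eta)$.

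In orthogonal coordinates, $h=d\eta^2/f+e^{2\sigma}d\phi^2$ and $\nabla^2_h\eta=f'/2+f\sigma_\eta$. Therefore, after redefining $\phi$, we have $h=d\eta^2/f+f\,d\phi^2$. Choose the sign of $\phi$ so that the area form $i\,d\zeta\wedge d\bar\zeta/P^2$ equals $d\phi\wedge d\eta$. Then Eq.~(\ref{standard}) gives
\[
d\vartheta=2\eta\,d\eta\wedge d\phi,\qquad Z\,d\zeta+\bar Z\,d\bar\zeta=-{*}d\eta=f\,d\phi .
\]
A shift of $u$ makes $\vartheta=du+\eta^2d\phi$, and the metric becomes
\begin{equation}\label{null}
g=\frac{\Sigma}{f}\,d\eta^2+\frac{f\,(du-v^2d\phi)^2-G\,\vartheta^2}{\Sigma}-2\vartheta\,dv,\qquad G=f+2H\Sigma .
\end{equation}
For $q=1$ we find $G=\Delta(v)$, and for $q=i$ we find $G=Y(v)$. Finally, set $dt=du+v^2dv/G$ and $d\psi=d\phi+dv/G$. This turns Eq.~(\ref{null}) into $g_+$ when $q=1$. When $q=i$ it gives $g_-$ after $\psi\to-\psi$, with $\Delta=f>0$.

\emph{Step 4: From a dense set to the whole spacetime.}
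The Weyl tensor is now of type D on a dense subset of $O$. Among tensors with $\W_1\neq0$ this is a closed condition, so it holds on all of $O$. Let $\U$ be the smooth self-dual eigenform of the simple Weyl eigenvalue, normalized by $\U\cdot\U=-4$. For each root define the smooth complex field
\[
(\xi_j)_b=\tfrac13\nabla^a(w_j\,\U_{ab}) .
\]
The three fields differ by cube roots of unity.

In Kerr, $\omega=\Re(w\,\U)$ is the closed conformal Killing-Yano form, and the field $\xi$ belonging to $w$ is the real Killing vector $\pm\partial_t$. Moreover \cite{Mars,FKK},
\begin{equation}\label{system}
\nabla_c\omega_{ab}=g_{ca}\xi_b-g_{cb}\xi_a,\qquad
\nabla_a\xi_b=c\,m\Re(\U_{ab}/w^2),
\end{equation}
with $c$ a fixed real number. The curvature is an algebraic function of $w$ and $\U$. In the twin, the substitution $(t,\psi)\to(it,i\psi)$ shows that $\xi=\pm i\partial_t$ is imaginary.

By continuity, each $\xi_j$ is a nontrivial complex Killing field on $O$. A Killing field that vanishes on an open subset of $O$ vanishes on $O$. So if $\xi_j$ is real on one open subset, it is real on $O$, and likewise if it is imaginary. The six phases $e^{2\pi ij/3}$ and $ie^{2\pi ij/3}$ are distinct modulo $\pi$. Hence only one root $w_j$, and only one of $g_+$ and $g_-$, occurs in $O$. By connectedness, the same metric occurs throughout the spacetime, and the two alternatives exclude each other. If the metric is $g_-$, we have (ii), and $\Delta\ge0$ by continuity.

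Suppose it is $g_+$. By continuity, Eq.~(\ref{system}), the expression for the curvature, and $Y\ge0$ hold on all of $O$. The map $(w,\U)\mapsto\omega$ is a local diffeomorphism for $w\neq0$. So along any geodesic from a point $p$, Eq.~(\ref{system}) is a closed system of ordinary differential equations for the components of $(w,\U,\xi)$ in a parallel frame. The curvature in that frame is thus determined by the data at $p$. By Cartan's local isometry theorem \cite{Wolf}, it suffices to find a point of Kerr whose data are related to those at $p$ by a Lorentz transformation.

Choose a Kerr point with the same $(r,y)$, and match $\U$. The remaining freedom consists of rotations of the spacelike principal plane, and of boosts and the map $-1$ in the timelike one. The projections of $\xi$ on these two planes have squared norms $Y/\Sigma$ and $-\Delta/\Sigma$, again by continuity. If $\Delta\neq0$, these norms determine $\xi$ up to the remaining freedom.

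If $\Delta=0$, then $|a|<m$, and the projection on the timelike plane is either zero or along one of two null directions. The first case occurs on a bifurcation sphere of Kerr. The other two occur on the rest of the horizon, where they are exchanged by $(\U,\xi)\to(-\U,-\xi)$. This proves (i) and completes the proof.

\subsection{Necessity of the spin term, and proof of Proposition~\ref{axis}}

Take $h$ to be the unit sphere and $\mu=m$. Let $\eta$ be any local solution of $\nabla_h^2\eta+2\eta=0$, and solve for a $u$-independent $L$ in Eq.~(\ref{standard}). By (c) this is a vacuum metric. It has $z^9J=1$, and $E=m^{-2/3}$ by Eq.~(\ref{key}). However, $m^{4/3}\alpha=|d\eta|_h^2+\eta^2$. By the computation in Step 3, this is constant only when $\eta$ is a spherical harmonic of degree one.

For Proposition~\ref{axis}, note that Eq.~(\ref{null}) with $q=i$ extends the twin analytically across $v=y=\pm a$ wherever $\Delta>0$. On these hypersurfaces the Killing vector $\partial_\phi+a^2\partial_u$ has dual one-form $-\Sigma\,dv$ and is null. They are therefore Killing horizons. By continuity, all invariants there equal those of Kerr at the point $(r,\pm a)$ of the axis.

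\subsection{Proof of Theorem~\ref{stat}}

Statement (i) implies (ii) and (iii) by Secs.~\ref{invars} and \ref{local}. For the converse, write
\[
g=-\lambda\,(dt+\beta_idx^i)^2+\lambda^{-1}\gamma_{ij}dx^idx^j .
\]
Let $\Phi=M/R+O(R^{-2})$ be Hansen's complex potential. We use the multipole theorems of \cite{BS,Kundu,SB} in the following form. In suitable coordinates, $\Phi$ and $\gamma$ have differentiable expansions in $1/R$ to any order, with coefficients determined by the multipole moments. The moment of order $\ell$ first enters $\Phi$ as a flat harmonic term of order $R^{-\ell-1}$, and it enters $\gamma$ no earlier than $R^{-\ell-2}$. Two solutions with $M\neq0$ and equal moments are isometric near infinity.

Let $(\Phi_0,\gamma_0)$ describe the Kerr metric with the same mass, center of mass, and angular momentum. If the field is not Kerr near infinity, there are therefore $\ell\ge2$ and $S\neq0$ such that
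\begin{equation}\label{mult}
\Phi-\Phi_0=M\,S\,R^{-\ell-1}+o(R^{-\ell-1}),\qquad \gamma-\gamma_0=o(R^{-\ell-1}).
\end{equation}
Each derivative improves these estimates by one power of $R$.

In an orthonormal frame adapted to $\partial_t$, the curvature and its derivative are local functions of $\Phi$ and $\gamma$. To linear order, the electric plus $i$ times the magnetic part of the Weyl tensor is $\pm\partial_i\partial_j\Phi$. Put
\[
U=R^{-1}+\epsilon\,p,\qquad p=S\,R^{-\ell-1},\qquad Q_{ij}=\partial_i\partial_jU .
\]
The leading terms of $\Psi$ and $\nabla\Psi$ are then those of the flat space field $MQ$ at $\epsilon=0$. The leading terms of their differences from Kerr are its $\epsilon$-derivatives. For this flat field, $\W_1=8M^2\,Q\cdot Q$ and $\W_2=8M^2\,\partial Q\cdot\partial Q$. With $b=(\ell+1)(\ell+2)$,
\begin{equation}\label{QQ}
Q\cdot Q=6R^{-6}\big(1+\epsilon\,b\,S\,R^{-\ell}\big)+\epsilon^2\,\partial\partial p\cdot\partial\partial p .
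\end{equation}

\emph{The function $E$.}
By Eq.~(\ref{QQ}), $z$ differs from its Kerr value $z_0\sim M^{-1/3}R$ by $-\frac{b}{6}M^{-1/3}SR^{1-\ell}$ at leading order. Hence
\begin{equation}\label{dN}
N-N_0=\tfrac13(\ell-1)\,b\,M^{-2/3}S\,R^{-\ell}+o(R^{-\ell}).
\end{equation}
The change in $1/z$ is $O(R^{-\ell-1})$, and $E_0=M^{-2/3}$ exactly. This proves Eq.~(\ref{Easym}), and shows that (iii) fails.

\emph{The function $\chi$.}
The spinor $\Pi$ is a smooth function of $(\Psi,\nabla\Psi)$. It vanishes for Kerr and for the flat monopole. So its leading term is the $\epsilon$-derivative of its flat space value. By Eq.~(\ref{orth}),
\[
X=8M^2F_2+o(R^{-2\ell-8}),
\]
where $F_2$ is the coefficient of $\epsilon^2$ in
\begin{equation}
F=\partial Q\cdot\partial Q-\frac5{12}\frac{\partial(Q\cdot Q)\cdot\partial(Q\cdot Q)}{Q\cdot Q}
=3\,(Q\cdot Q)^{5/6}\,\nabla^2(Q\cdot Q)^{1/6}.
\end{equation}
The second form uses $\nabla^2Q=0$.

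Since $p$ is harmonic, $\partial\partial p\cdot\partial\partial p=\frac14\nabla^4(p^2)$. Its spherical average is $b(2\ell+1)(2\ell+3)\langle S^2\rangle R^{-2\ell-6}$. Equation~(\ref{QQ}) then gives
\[
(Q\cdot Q)^{1/6}=6^{1/6}\Big[R^{-1}+\epsilon\,\tfrac b6\,p+\epsilon^2B\,R^{-2\ell-1}+O(\epsilon^3)\Big],
\]
where $B$ is a function on the sphere with
\[
\langle B\rangle=\Big[\frac{b(2\ell+1)(2\ell+3)}{36}-\frac{5b^2}{72}\Big]\langle S^2\rangle
=\frac{b(\ell-1)(3\ell+4)}{72}\,\langle S^2\rangle .
\]
The first two terms of the expansion are harmonic. Therefore $F_2=18R^{-5}\nabla^2(BR^{-2\ell-1})$, and
\[
\langle F_2\rangle=36\,\ell(2\ell+1)\langle B\rangle R^{-2\ell-8}=\tfrac12\,c_\ell\,\langle S^2\rangle\,R^{-2\ell-8}.
\]
Inserting this and $\W_1\sim48M^2R^{-6}$ into Eq.~(\ref{chi}) yields Eq.~(\ref{chiasym}).

\emph{Conclusion.}
Suppose that (ii) holds. The third syzygy says that $\W_2^3/\W_1^4$ is real. We have $X=O(R^{-2\ell-8})$ and $\W_3^3/\W_1^7=972N^3$, so
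\[
\W_2^3/\W_1^4=972\,\big(\tfrac5{12}\big)^3N^3\big[1+O(R^{-2\ell})\big].
\]
The Kerr value $N_0$ is real and tends to $M^{-2/3}$. Equation~(\ref{dN}) therefore forces $\Im S=0$. Then $\chi=0$ and Eq.~(\ref{chiasym}) give $\langle S^2\rangle=0$, so $S=0$. This contradiction completes the proof.

\end{document}
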